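\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sx}{\mathsf x}
\newcommand{\p}{\partial}
\newcommand{\la}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The Schr\"odinger-KdV system below $L^2$:\\ focusing non-uniqueness and defocusing well-posedness}
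\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We decide whether $L^2$ is the true regularity threshold for the short wave in the Schr\"odinger-KdV system with a cubic term. The answer depends on the sign of that term. In the focusing case, for all $s_1,s_2<0$, there is a dense set of data in $H^{s_1}\times H^{s_2}$ at which smooth solutions have two different limits. In the defocusing case the system is locally well-posed for $-1/640\le s_1<0$, $-3/4\le s_2<16s_1$, which includes spaces larger than $L^2\times H^{-3/4}$. The first proof links infinitely many modulationally unstable waves through the KdV component. The second uses a polynomial bound for the linearized defocusing flow.
\end{abstract}

\section{Introduction}
This paper concerns the initial value problem
\begin{equation}\label{model}\tag{S-KdV}
\left\{\begin{aligned}
&i\p_tu+\p_{xx}u=\alpha uv+\beta|u|^2u,\quad t,x\in\R,\\
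&\p_tv+\p_{xxx}v+v\p_xv=\gamma\p_x(|u|^2),\\
&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}\times H^{s_2},
\end{aligned}\right.
\end{equation}
for a complex short wave $u$ and a real long wave $v$, with real constants $\alpha,\beta,\gamma$.

Its low regularity theory was developed by Bekiranov-Ogawa-Ponce \cite{BOP}, Corcho-Linares \cite{CL} and Wu \cite{Wu}. Guo-Wang \cite{GW} and Wang-Cui \cite{WC} reached $L^2\times H^{-3/4}$. For $\alpha\beta\gamma\ne0$, Ban-Chen-Zhang \cite{BCZ} proved local well-posedness when
$$s_1\ge0,\qquad \max\{-3/4,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\},$$
and showed that the flow is not $C^3$ elsewhere. Correia-Linares-Silva \cite{CLS} obtained this region up to its boundary. For $\beta=0$ the region extends to $s_1=-3/16$ \cite{BCZ2}. The paper \cite{BCZ} leaves open whether there is a well-posedness theory below $L^2\times H^{-3/4}$, and whether the failure of smoothness reflects a stronger ill-posedness.

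For the cubic Schr\"odinger equation alone, $L^2$ is not the true threshold. Uniform continuity fails below it \cite{KPV01,CCT}, but a priori bounds persist \cite{KT,CCT2}, and Harrop-Griffiths, Killip and Vi\c san \cite{HKV} used commuting flows to prove well-posedness in $H^s$, $s>-1/2$, for both signs. Ifrim-Martinez-Tataru \cite{IMT} recently proved global dispersive bounds for a class of non-integrable defocusing equations with data small in negative Sobolev spaces. The system \eqref{model} is not integrable, and we know of no earlier result on the continuity of its flow when $\beta\neq0$ and $s_1<0$.

We prove the following two theorems.

\begin{thm}\label{ill}
Let $\beta<0$, $\alpha\gamma\ne0$ and $s_1,s_2<0$. For every $(u_0,v_0)$ in a dense subset of $H^{s_1}\times H^{s_2}$ there are $T>0$ and two sequences of $H^\infty$ data converging to $(u_0,v_0)$ with the following property. Their solutions exist on $[0,T]$ and converge in $L^3_{\rm loc}\times L^2_{\rm loc}$ to two distributional solutions in $C([0,T];H^{s_1}\times H^{s_2})$ with data $(u_0,v_0)$, and these two solutions differ at a sequence of times tending to $0$.

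In particular, on no nonempty open subset of $H^{s_1}\times H^{s_2}$ and for no positive time does the solution map extend continuously, even as a map into distributions.
\end{thm}

\begin{thm}\label{well}
Let $\beta>0$, $\alpha,\gamma\in\R$ and
$$-1/640\le s_1<0,\qquad -3/4\le s_2<16s_1.$$
For every open ball in $H^{s_1}\times H^{s_2}$ there is $T>0$ such that the solutions with $H^\infty$ data in the ball exist on $[0,T]$, and the solution map extends uniquely to a continuous map from the ball to $C([0,T];H^{s_1}\times H^{s_2})$. Its values solve \eqref{model} in distributions.
\end{thm}

\begin{rem}
Thus the condition $s_1\ge0$ of \cite{BCZ} is necessary, in the range $s_2<0$, exactly when the cubic term is focusing. Theorem \ref{ill} also shows that an arbitrarily weak coupling destroys the focusing theory of \cite{HKV}. The constants in Theorem \ref{well} are not optimal, and we do not locate the defocusing threshold.
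\end{rem}

\begin{rem}
Theorem \ref{ill} uses the Benjamin-Feir instability \cite{BF} and the KdV normal form, as in \cite{BIT}. Passing a signal down from infinite frequency is the principle behind classical examples of non-uniqueness for linear equations, such as \cite{CJS}. Here the coefficients must themselves solve \eqref{model}. Theorem \ref{well} uses the recursion operator and squared eigenfunctions of \cite{AKNS,Kaup}, and a splitting into a rough and a smoother part in the spirit of \cite{Bo}.
\end{rem}

Section \ref{multi} contains the estimates common to both signs. Theorem \ref{ill} is proved in Section \ref{foc} and Theorem \ref{well} in Section \ref{defoc}. These two sections are independent.

\textbf{Notations.} Rescaling $u$, we take $\beta=\pm2$. We write $S(t)=e^{it\p_{xx}}$, $K(t)=e^{-t\p_{xxx}}$ and $\mathscr AF=\int_0^tS(t-t')F(t')dt'$. The spaces $X^{s,b}$, $Y^{s,b}$ have the Fourier weights $\jb\xi^s\jb{\tau+\xi^2}^b$, $\jb\xi^s\jb{\tau-\xi^3}^b$, and are restricted to the time interval under discussion. See \cite{Tao} for their basic properties. $\Pi_N$ is the sharp projection to $|\xi|\le N$, and $P_N$, $N\ge1$, are smooth Littlewood-Paley projections supported in $|\xi|\le5N/4$. The \emph{forcing} of a pair $\bu=(u,v)$ is the error with which it satisfies the two equations.

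\section{Multi-linear estimates and a priori bounds}\label{multi}
Fix $0<\delta\ll1$ and put $s_*=-3/4+\delta$. Let $\xi_i$ be the frequency of $u_i$. For $u_1\bar u_2u_3$ put $\mu=|\xi_1-\xi_2|+|\xi_2-\xi_3|$. This bounds the distance between any two of the input and output frequencies. For $\iint u_1\bar u_2v$, in which $v$ has frequency $\eta=\xi_2-\xi_1$, put
$$\Omega=\eta(\xi_1+\xi_2+\eta^2),\qquad \Gamma=\jb{\xi_1}+\jb{\xi_2}+\eta^2+|\Omega|.$$

\begin{lemma}\label{tools}
There is $b_0\in(2/5,1/2)$ such that the following hold for all $b>1/2$.

{\rm(a)} With any multiplier bounded by $\jb\mu^{1-\delta}$, the product $u_1\bar u_2u_3$ maps $(X^{0,b_0})^3$ to $X^{0,-b_0}$. For a bounded multiplier, $b_0$ may be replaced by $2/5$.

{\rm(b)} With any multiplier bounded by $\Gamma^{1/2-\delta}$, the form $\iint u_1\bar u_2v$ is bounded on $X^{0,b_0}\times X^{0,b_0}\times Y^{0,b_0}$.

{\rm(c)} $\|\p_x(fg)\|_{Y^{s_*,-b_0}}\lesssim\|f\|_{Y^{s_*,b}}\|g\|_{Y^{s_*,b}}$.

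{\rm(d)} If $|2\xi-c|\ge\Lambda\ge1$ on the Fourier support of $f$, then
$$\|f(t,x_0+ct)\|_{L^2_t}\lesssim\Lambda^{-1/2}\|f\|_{X^{0,b}},\quad \|\jb{x-x_0-ct}^{-1}f\|_{L^2_{t,x}}\lesssim\Lambda^{-1/2+\delta}\|f\|_{X^{0,b_0}}.$$
The same holds for $Y$, with $-3\xi^2$ in place of $2\xi$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Part (c) is from \cite{KPV96}. Part (d) is local smoothing and its interpolation with the trivial $L^2$ bound. In (a) and (b) we may take all Fourier transforms nonnegative. The embeddings $X^{0,2/5},Y^{0,2/5}\subset L^4_{t,x}$ settle bounded multipliers. By H\"older's inequality it remains to treat $\delta=0$, with any exponent $b>1/2$ on every factor, including the dual one.

For (a), apply $\||D|^{1/2}(f\bar g)\|_{L^2}\lesssim\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}$ twice. For (b), note that $\Gamma\lesssim1+|\Omega|+|2\xi_1+3\eta^2|$. The largest modulation is $\gtrsim|\Omega|$, so the weight $\jb\Omega^{1/2}$ is handled by an $L^2L^4L^4$ estimate. For fixed $\xi_2$ we have $2\xi_1+3\eta^2=h'(\eta)$, where $h(\eta)=\eta^3-(\xi_2-\eta)^2$. This weight is handled by Cauchy-Schwarz and $\int|h'|\jb{\tau-h}^{-2b}d\eta\lesssim1$.
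\end{proof}

Fix $b>1/2$ with $\theta:=1-b-b_0\ge10(2b-1)$. Write $X^s=X^{s,b}$, $Y^s=Y^{s,b}$, $\cN^s=X^{s,-b_0}$, $\cM^s=Y^{s,-b_0}$. On an interval of length $T\le1$,
$$\|\mathscr AF\|_{X^s}\lesssim\|F\|_{X^{s,b-1}}\lesssim\min\{T^\theta\|F\|_{\cN^s},\,T^{1-b}\|F\|_{L^2_tH^s}\},$$
and similarly for the Airy group. Let $0<\epsilon\le1/640$ and $a=4\epsilon$. Parts (a) and (b) give
\begin{align}
\|u_1\bar u_2u_3\|_{\cN^{\sigma_1+\sigma_2+\sigma_3}}&\lesssim\textstyle\prod\|u_i\|_{X^{\sigma_i}},&&\textstyle\sum|\sigma_i|\le1/2,\label{uuu}\\
\|uv\|_{\cN^{9/80}}&\lesssim\|u\|_{X^{-a}}\|v\|_{Y^{-3/4,b_0}},\label{uv}\\
\|\p_x(u_1\bar u_2)\|_{\cM^s}&\lesssim\|u_1\|_{X^{-a}}\|u_2\|_{X^{-a}},&&s\le-4a-2\delta.\label{uu}
\end{align}
Subadditive weights can be distributed in all these estimates. For example, (c) gives $\|\p_x(v^2)\|_{\cM^s}\lesssim\|v\|_{Y^{s_*}}\|v\|_{Y^s}$ for $s\ge s_*$.

\begin{lemma}\label{poly}
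Let $u\in X^0$ solve $iu_t+u_{xx}=\pm2|u|^2u+e$ on $[0,T]$, $T\le1$, with $\|u\|_{L^\infty L^2}+\|e\|_{X^{0,b-1}}\le M$ and $M\ge1$. Then $\|u\|_{L^4L^\infty}\lesssim M^2$ and $\|u\|_{X^0}\lesssim M^{1+4b}$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
On intervals of length $cM^{-4}$ the Strichartz norms of $u$ are $O(M)$. Summing gives the first bound and $\|u\|_{L^6}^3\lesssim M^5$. Hence $u+i\mathscr Ae$ is $O(M)$ in $X^{0,0}$ and $O(M^5)$ in $X^{0,1}$. Now interpolate.
\end{proof}

\begin{lemma}\label{gap}
Put $M_N=BN^\epsilon$, $B\ge1$, and suppose $\|\Pi_Nu\|_{X^0}\le M_N^4$ for $N\ge N_0$. For each $N\ge N_0$ there is $N'\in[2N,3N]$ with
$$\big\|\Pi_{N'}(|u|^2u)-|\Pi_{N'}u|^2\Pi_{N'}u\big\|_{\cN^0}\lesssim N^{-3/8}M_N^{12}.$$
One $N'$ can be chosen for two such functions.
\end{lemma}
\begin{proof}[\textbf{Proof}]
By orthogonality, choose $N'$ so that the part of $u$ in $||\xi|-N'|\le N^{3/4}$ has norm $\lesssim N^{-1/8}M_N^4$. A contributing interaction has frequencies on both sides of $|\xi|=N'$. If $\mu\le N^{3/4}$, all inputs belong to the small part. If $\mu\sim D\ge N^{3/4}$, all frequencies are $O(N+D)$, and (a) gives $D^{-1/2}M_{N+D}^{12}$. Sum over dyadic $D$.
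\end{proof}

\begin{prop}\label{apriori}
Given $B\ge1$ there are $T_0,N_0,B_1$ such that, for either sign of $\beta$, solutions with $H^\infty$ data and $\|u_0\|_{H^{-\epsilon}}+\|v_0\|_{H^{s_*}}\le B$ exist on $[0,T_0]$ and satisfy
$$\|\Pi_Nu\|_{X^0}\le M_N^{7/2}\quad(N\ge N_0),\qquad\|u\|_{X^{-a}}+\|v\|_{Y^{s_*}}\le B_1.$$
Moreover, with $N'$ as in Lemma \ref{gap},
\begin{equation}\label{mass}
\big|\|\Pi_{N'}u(t)\|_2^2-\|\Pi_{N'}u_0\|_2^2\big|\le1.
\end{equation}
\end{prop}
\begin{proof}[\textbf{Proof}]
Choose $N_0$ large and then $T_0$ small. Suppose that $\|\Pi_Nu\|_{X^0}\le2M_N^{7/2}$ for $N\ge N_0$ and $\|v\|_{Y^{s_*}}\le2CB$ on $[0,T]$, $T\le T_0$. Then $u$ is bounded in $X^{-a}$, and (c) and \eqref{uu} improve the bound for $v$ to $CB$. By Lemma \ref{gap} and \eqref{uv}, the mass of $\Pi_{N'}u$ changes by at most $CN^{-3/8}M_N^{16}+C(B,N_0)T^\theta\le1$. Lemma \ref{poly} then gives $\|\Pi_{N'}u\|_{X^0}\le CM_N^{1+4b}\le M_N^{7/2}$. We conclude by continuity in $T$, conservation of $\|u\|_2$, and the local theory with persistence of regularity in $L^2\times H^{s_*}$.
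\end{proof}

\section{The focusing case}\label{foc}
Let $\beta=-2$. Choose $\delta$, $\epsilon$ and an integer $\kappa$ with $1\gg\delta\gg\epsilon\gg1/\kappa$, each small in terms of $s_1,s_2$ and all earlier constants, including $\theta$. Fix data $\bu_0^0$ with Fourier transforms in $C_c^\infty$. Let $B$ exceed their norm by $1$ and take $T_0,B_1$ from Proposition \ref{apriori}. Decrease $T_0$ so that terms with a factor $T_0^\theta B_1$ can be absorbed. Finally, let $k_1$ be a large odd integer and $k_{j+1}=k_j^\kappa$.

We add to $\bu^0_0$ a sequence of levels. Level $j$ consists of a nearly flat wave, the \emph{pump}, two small Schr\"odinger packets $Q',Q''$, and a KdV packet $W$. Suppose that $v$ initially contains a multiple $\sigma d_j$ of a certain tiny wave. Then $Q'$ converts it into an unstable mode of the pump, which grows until a time $t_j$. At that time the pump, $Q''$ and $W$ collide and leave behind the wave $\sigma d_{j-1}$. So the number $\sigma$ descends through all levels, although $d_j\to0$.

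\subsection{The data}
At level $j$ write $k=k_j$ and
$$A=k^\epsilon,\quad R=k^\delta,\quad\Theta=\lceil\tfrac{37}{20}\kappa\log k\rceil,\quad L=\Theta^{100},\quad t_j=\Theta A^{-2},\quad\lambda=L^{-1}e^{-2\Theta}.$$
We write $f\la g$ for $f\lesssim k^{C\delta}g$ with an absolute $C$. Implicit constants do not depend on $j$ or $k_1$. Put $\cH=L^2\times H^{s_*}$ and
\begin{gather*}
\xi_P=-k(k+1)/2,\qquad\xi_Q=\xi_P+k,\qquad \sx=x-2\xi_P(t-t_j),\\
e_P=e^{i(\xi_Px-\xi_P^2t)},\qquad e_Q=e^{i(\xi_Qx-\xi_Q^2t)},\qquad e_W=e^{i(kx+k^3t)}.
\end{gather*}
Then $\xi_P,\xi_Q\in k\mathbb Z$, and we have the resonance $e_Q=e_Pe_W$. Define $f^\flat(s,y)$ by
$$f=Ae_Pf^\flat(A^2t,A\sx).$$
This is a symmetry of the cubic equation, and $\|f\|_2=A^{1/2}\|f^\flat\|_2$.

Let $0\le\Phi_0\le1$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The model pump is
$$\Phi(s,y)=\Phi_0(y/L)\exp\big(2is\Phi_0(y/L)^2\big).$$
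For $0\le s\le\Theta$ it solves the cubic equation with error $O(\Theta^2L^{-3/2})$ in $L^2$. Let $\cE(s,s')$ be the propagator of
\begin{equation}\label{linmodel}
iw_s+w_{yy}+4|\Phi|^2w+2\Phi^2\bar w=0.
\end{equation}
Let $\zeta(y)=c\,\zeta_0(y/L^{1/2})\cos(\sqrt2y)$, where $\zeta_0\neq0$ is real, $\hat\zeta_0\in C_c^\infty$, and $c>0$ is such that $\|\zeta\|_2=1$. The function $Z(s)=e^{(2+2i)s+i\pi/4}\zeta$ solves \eqref{linmodel} with error $O(L^{-1/2}e^{2s})$. Since $\frac d{ds}\|w\|_2^2=4\Im\int\bar\Phi^2w^2$, for $0\le s'\le s\le\Theta$ we get
\begin{equation}\label{growth}
\|\cE(s,s')\|\le e^{2(s-s')},\qquad\|\cE(s,0)Z(0)-Z(s)\|_2\lesssim\Theta L^{-1/2}e^{2s}.
\end{equation}
Put $\zeta_*=e^{-2\Theta}Z(\Theta)$ and define the \emph{signal}
$$\sigma_j(\bu)=L\Re\jb{u^\flat(\Theta),\zeta_*}_{L^2}.$$

Fix $q$ with $\hat q\in C_c^\infty$ such that convolution with $q$ is the identity on $|\xi|\le2$. Let $Q=Q'+Q''$ be the sum of the free Schr\"odinger waves with
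$$Q'|_{t=0}=k^{-1/5}e_Q\,Aq(A(\sx+1)),\qquad Q''|_{t=t_j}=k^{-3/10}e_Q\,\zeta_*(Ax).$$
Set $d_0=0$ and
$$d_j=2\Re\big[e^{-ikx}g(\sx/k-1)\big]_{t=0},\qquad g=2i\alpha^{-1}k^{6/5}\lambda AZ(0,A\,\cdot).$$
Thus $\|d_j\|_2\sim\lambda k^{17/10}A^{1/2}=k_{j+1}^{-37/10}k^{O(1)}$. Let $W$ be the free Airy wave with
$$W|_{t=t_j}=2\Re(ie_W)E,\qquad E(x)=\tfrac3{2\gamma}Lk^{33/10}d_{j-1}(-x/2).$$
Integration by parts in frequency gives, for $0\le t\le1$,
\begin{equation}\label{packets}
\begin{gathered}
|Q'|\la k^{-1/5}\jb{\sx-2kt}^{-2},\qquad|Q''|\la k^{-3/10}\jb{\sx-2k(t-t_j)}^{-2},\\
|W_+|+k|\p_x^{-1}W_+|\la k^{-2/5}\Big\langle\frac{x+3k^2(t-t_j)}{1+k|t-t_j|}\Big\rangle^{-2},
\end{gathered}
\end{equation}
where $W_+$ is the positive frequency part of $W$. The data with $j$ levels are
$$\bu_0^j=\bu_0^{j-1}+(p+Q(0),W(0)),\qquad p^\flat=P_1\Phi(0)+h.$$
The correction $h$ will be chosen in Lemma \ref{shadow} from the compact convex set
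$$\mathcal K=\{h\in L^2:\ \operatorname{supp}\hat h\subset[-3,3],\ \|\jb{y/L}^2h\|_2\le L^{-1}\}.$$
In any case $\|\bu_0^j-\bu_0^{j-1}\|_{H^{-\epsilon}\times L^2}\le k^{-\epsilon}$. Hence the solution $\bu^j$ with data $\bu_0^j$ exists on $[0,T_0]$.

\subsection{Frequency structure}
Call $\bu\in X^0\times Y^{s_*}$, on $[0,T_0]$, a \emph{$j$-solution} if $\|u\|_{X^{-a}}+\|v\|_{Y^{s_*}}\le B_1+2^{-j}$, $\|\bu(0)-\bu_0^j\|_\cH\le k^{-200}$, and its forcing is at most $k^{-200}$ in $\cN^0\times\cM^{s_*}$. The results of this subsection hold on all of $[0,T_0]$, long after the pump may have broken up. Put $\mathfrak d(\xi)=\operatorname{dist}(\xi,k\mathbb Z)+|\xi|/k^2$.

\begin{lemma}\label{conc}
A $j$-solution has $\|u\|_{X^0}\le A^3$, and $\|u(t)\|_2^2$ is constant up to $k^{-100}$. After a modification of size $k^{-90}$ in $X^0\times Y^{s_*}$, it has Fourier support in $\{\mathfrak d\le3R^2\}$ and forcing $O(k^{-70})$ in $L^\infty_tL^2_x$. The same holds for $\bu^{j-1}$, with $|\xi|$ in place of $\mathfrak d$.
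\end{lemma}
\begin{proof}[\textbf{Proof}]
The first sentence follows from the mass identity, \eqref{uv}, Lemma \ref{poly} and continuity in time. For the rest we only use that $\mathfrak d$ is even and subadditive, that $\mathfrak d\le2|\xi|$, and that $\mathfrak d\le R/4$ on the spectrum of $\bu_0^j$.

Let $m(\xi)$ vanish for $\mathfrak d\le R/4$, equal $1$ for $\mathfrak d\ge R/2$, and have values in $[0,1]$ and Lipschitz constant $O(1/R)$. In $\frac d{dt}\int m|\hat u|^2$ the symmetrized quartic multiplier is $O((\mu/R)^{1/2})$, and the coupling gains $R^{-1/10}$ by \eqref{uv}. Hence $\int m|\hat u|^2\lesssim R^{-1/10}A^{12}$. By interpolation, the part of $u$ in $\{\mathfrak d\ge R/2\}$ is $O(R^{-c})$ in $X^{0,2/5}$.

The Fourier weight $\omega=\min\{k^{100},(1+\mathfrak d/R)^{100/\delta}\}$ is subadditive up to a constant. So (c) and \eqref{uu} give $\|\omega v\|_{Y^{s_*}}\lesssim1+\|\omega u\|_{X^0}$. In the equation for $u$ consider outputs with $\mathfrak d\ge R$. The coupling gains $R^{-1/10}$, and cubic interactions with $\mu\ge R/4$ gain $R^{-1/2}$. In the other cubic interactions all inputs lie in $\{\mathfrak d\ge R/2\}$. Thus $\|\omega u\|_{X^0}\lesssim A^3+R^{-c}\|\omega u\|_{X^0}$.

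It follows that the parts of $\bu$ and of the nonlinear terms in $\{\mathfrak d>R^2\}$ are $O(k^{-99})$. Project $\bu$ to $\{\mathfrak d\le R^2\}$, and then subtract the Duhamel integral of the resulting forcing. The new forcing is a difference of nonlinear terms, which Bernstein's inequality bounds by $k^{-70}$.
\end{proof}

For a modified $j$-solution let $f_{(n)}$ be the part of $f$ in the \emph{window} $|\xi-nk|<k/2$. All functions below have spectrum within $O(R^2)$ of $k\mathbb Z$. Hence window indices add under multiplication, and each projection is convolution with a kernel bounded in $L^1$. We use the following names.
\begin{itemize}
\item $u_l=u_{(0)}$, $v_l=v_{(0)}$, $u_h=u-u_l$, $v_h=v-v_l$.
\item $u_P,u_Q$ are the windows at $\xi_P,\xi_Q$, and $u_J=u_h-u_P-u_Q$.
\item $u_F$ is the sum of the windows of $u_h$ with $|nk-\xi_P|\ge k^2/10$.
\end{itemize}
The group velocities at $\xi_P$ and $\xi_Q$ differ by $2k$, and both differ from the Airy velocity $-3k^2$ by about $2k^2$. So if $\{\xi,\xi'\}=\{\xi_P,\xi_Q\}$, $f$ lies in the window at $\xi'$, and $\phi$ lies in the windows $\pm1$, then (d) gives
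\begin{equation}\label{tube}
\iint\jb{x-x_0-2\xi t}^{-2}|f\phi|\,dxdt\la k^{-3/2}\|f\|_{X^{0,b_0}}\|\phi\|_{Y^{0,b_0}}.
\end{equation}

\begin{lemma}\label{struct}
A modified $j$-solution satisfies
\begin{gather}
\|v\|_{Y^0}\la1,\qquad\|u_J\|_{X^0}\la k^{-1},\qquad\|u_Q-Q\|_{X^0}\la k^{-3/5},\label{s1}\\
\|v_h-W\|_{Y^0}\la k^{-3/5},\quad\Big\|\sum_{|n|\ge2}v_{(n)}\Big\|_{Y^0}\la k^{-1},\quad\|u_F\|_{X^0}\la k^{-19/10},\label{s2}
\end{gather}
and $\|u\|_\infty+\|v\|_\infty\la1$. For any free Airy wave $\phi$ in the windows $\pm1$,
\begin{equation}\label{free}
\|\p_x(v_l\phi)\|_{\cM^0}\la k^{-1/5}\|\phi(0)\|_2.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
The bound for $v$ follows from (b), (c). By (a), a cubic interaction gains $k^{-1}$ unless all inputs lie in one window. By (b), a coupling interaction gains $k^{-1}$ if it involves $v_h$, $u_P$ or $u_Q$, and $k^{-1/2}$ if it involves $u_J$. It gains $|\eta|^{-3/2}$ if it connects window $0$ of $u$ to another window. Thus
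$$\|u_J\|\la\|u_J\|^3+k^{-1/2}\|u_J\|+k^{-1},\qquad\|u_Q-Q\|\la\|u_Q\|^3+k^{-1},$$
and \eqref{s1} follows by continuity in time.

For $f$ in window $0$, (d) gives $\|\p_x(f\phi)\|_{L^2}\la\|f\|_{Y^0}\|\phi(0)\|_2$. The equation shows that $\|v_l\|_{Y^{0,1}}\la1$, and that the part of $v_l$ with $|\eta|\le1/k$ is $\la k^{-1/2}$ in $Y^0$. The part with modulation above $k^{1/2}$ is then $\la k^{-1/5}$ in $Y^0$. The product of the remaining part with $\phi$ has modulation $\gtrsim k$. This proves \eqref{free}.

In the equation for $v_h-W$, absorb $v_l(v_h-W)$ by (c) and apply \eqref{free} to $v_lW$. By (c), $v_h^2$ contributes $k^{-3/4}\|v_h\|_{Y^0}^2$. In $|u|^2$, the terms containing $u_J$ or $u_l$ contribute $k^{-1}$, the term $(u_Q-Q)\bar u_P$ contributes $k^{-3/5}$, and $Q\bar u_P$ contributes $k\cdot k^{-1/5-3/2}$ by \eqref{packets}, \eqref{tube}. This is the first bound in \eqref{s2}. The second follows because $v_lW$ and $u_Q\bar u_P$ lie in the windows $\pm1$.

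In the equation for $u_F$, absorb $u_Fv_l$. The term $u_lv_h$ contributes $k^{-3/2-2/5}$. Every other term contributes at most $k^{-2}$: it is cubic in $u_J$, or contains $u_J$ and gains $k^{-1}$, or has $\mu\gtrsim k^2$ or $|\eta|\gtrsim k^2$. The $L^\infty$ bounds follow because the spectrum has measure $\la k$.
\end{proof}

\subsection{Amplification}
For a $j$-solution put $r=u^\flat-\Phi$. By \eqref{uv}, the Duhamel integral of the coupling and the forcing has Strichartz norms $O(A^{-1/2})$ in the variables $(s,y)$. Since $|\Phi|\le1$, the usual $L^2$ perturbation argument applies on each step $[m-1,m]\subset[0,\Theta]$ on which $\|r(m-1)\|_2$ is small. With $\cE_m=\cE(m,m-1)$ it gives
\begin{equation}\label{step}
\begin{aligned}
\|r\|_{L^\infty L^2\cap L^4L^\infty}&\lesssim\|r(m-1)\|_2+\Theta^2L^{-3/2},\\
\|r(m)-\cE_mr(m-1)\|_2&\lesssim\|r(m-1)\|_2^2+\Theta^2L^{-3/2}.
\end{aligned}
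\end{equation}
We first tune the pump so that it survives until time $t_j$.

\begin{lemma}\label{shadow}
There is $h\in\mathcal K$ for which $\bu^j$ satisfies $\|r(s)\|_2\lesssim\Theta^5L^{-3/2}$ on $[0,\Theta]$. In particular $|\sigma_j(\bu^j)|\le\Theta^{-1}$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
We claim that for $e_0,\dots,e_\Theta\in L^2$ there is $h$, real-linear in the $e_m$ and with spectrum in $[-3,3]$, such that the sequence $r_0=e_0+h$, $r_m=\cE_mr_{m-1}+e_m$ obeys
$$\|\jb{y/L}^2h\|_2+\max\|r_m\|_2\lesssim\Theta^2\max\|e_m\|_2.$$
By superposition and a Neumann series, it suffices to treat a single $e_n=e$ of norm $1$, with the bound $O(\Theta)$ and with errors $O(\Theta^2L^{-1/4})$ in the recursion. Split $e$ at frequency $L^{1/4}$.

\emph{High frequencies.} Let $f$ have spectrum in $|\xi|\ge N+1$, $N\sim L^{1/4}$, and let $w=\cE(s,m-1)f$ on one step. The coefficients of \eqref{linmodel} have Lipschitz constant $O(\Theta/L)$ in $y$. Commuting them with a smooth even cutoff gives $\|\Pi_Nw\|_2\lesssim\Theta L^{-1}\|f\|_2$. With $w'=w-\Pi_Nw$,
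$$\frac d{ds}\int\bar\Phi^2w\,\p_y^{-2}w'=2i\int\bar\Phi^2ww'+O(N^{-1})\|f\|_2^2.$$
The mass identity now yields $\|\cE_mf\|_2\le(1+CL^{-1/4})\|f\|_2$. So we take $h=0$ and solve forward, discarding the frequencies $|\xi|\le L^{1/4}-m$ at step $m$.

\emph{Low frequencies.} Freeze the coefficients at $y=y_0$, and put $c=\Phi_0(y_0/L)$. The Fourier transforms of the real and imaginary parts of $e^{-2ic^2s}w$ evolve by the matrix
$$\begin{pmatrix}0&\xi^2\\4c^2-\xi^2&0\end{pmatrix},\qquad\text{with eigenvalues }\pm\sqrt{\xi^2(4c^2-\xi^2)}.$$
Where there is a real eigenvalue above $1/\Theta$, solve its component backward and the other forward. Elsewhere solve forward. This defines a Green operator $G_{y_0}(s,n)$ with unit jump at $s=n$ and norm $O(\Theta)$. Before the jump its range has spectrum in $[-2,2]$, and it vanishes if $|y_0|\ge2L$. Let $\psi$ be the $L^2$-normalized multiple of $\zeta_0(\cdot/L^{1/2})$. The function
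$$\int\psi(y-y_0)\,G_{y_0}(s,n)[\psi(\cdot-y_0)e]\,dy_0$$
has jump $e$ and norm $O(\Theta)$. Away from $s=n$ it solves \eqref{linmodel} up to $O(\Theta^2L^{-1/2})$ from freezing and $O(\Theta L^{-1/4})$ from $[\p_y^2,\psi]$. Its value at $s=0^-$ is $h$. The claim follows.

Now for $h\in\mathcal K$ take the solution $\bu^j$, and put $e_0=r(0)-h$ and $e_m=r(m)-\cE_mr(m-1)$. Retract each $e_m$ radially onto the ball of radius $\Theta^3L^{-3/2}$, which already contains $e_0$. The claim then defines a continuous map of $\mathcal K$ to itself. At a fixed point, given by Schauder's theorem, induction on $m$ and \eqref{step} show that $r(m)=r_m$ and that no retraction takes place. Finally $\jb{\Phi(\Theta),\zeta_*}=O(L^{-2})$, as $\zeta_*$ has spectrum near $\pm\sqrt2$.
\end{proof}

This fixes all the data, by induction on $j$. The difference of two $j$-solutions $\bu,\bu'$ satisfies a linear system. Its operator $\cL$ is the average, over $(u,v)$ in the segment from $\bu$ to $\bu'$, of
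$$(w,\phi)\mapsto\begin{pmatrix}iw_t+w_{xx}+4|u|^2w+2u^2\bar w-\alpha vw-\alpha u\phi\\ \phi_t+\phi_{xxx}+\p_x(v\phi)-2\gamma\p_x\Re(\bar uw)\end{pmatrix}.$$
Let $\cS(t,t')$ be its propagator on $\cH$. By Section \ref{multi} and Lemma \ref{conc},
\begin{equation}\label{short}
\|\cS(t,t')-S(t-t')\oplus K(t-t')\|\le k|t-t'|^\theta\quad\text{if }k|t-t'|^\theta\le1.
\end{equation}

\begin{lemma}\label{amp}
Suppose that $\|r\|_2\le L^{-1/5}$ for both $\bu$ and $\bu'$ on a time interval $[0,t_*]\subset[0,t_j]$. The following hold on this interval, with $s=A^2t$.

{\rm(i)} $\|\cS(t,t')\|\lesssim e^{2A^2(t-t')}$ for $t'\le t$. A source of norm $1$ in $\cN^0\times\cM^{s_*}$ contributes $O(Ae^{2s})$ in $\cH$.

{\rm(ii)} The first component $w$ of $\cS(t,0)(0,d_j)$ satisfies $\|w^\flat(s)-\lambda Z(s)\|_2\le(\Theta L)^{-1}$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
(i) Work on one step, of length at most $A^{-2}$, and first keep only the free operators and the cubic terms. By \eqref{step}, this system has propagator $\cE\oplus K+O(L^{-1/5})$, where $\cE$ acts on $w^\flat$. Since $\|u\|_{L^4L^\infty}^2\lesssim A$, its solution operator is $O(A^{2b-1})$ in the Bourgain norms. The remaining terms have norm $O(A^{-2\theta})$ by (c), \eqref{uv}, \eqref{uu}, so they change the propagator by $O(A^{-\theta})$. Composing at most $\Theta$ steps and using \eqref{growth}, we obtain (i) and
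\begin{equation}\label{close}
\|\cS(t,0)-\cE(s,0)\oplus K(t)\|\lesssim\Theta L^{-1/5}e^{2s}.
\end{equation}

(ii) Let $w_*$ be the free wave with $w_*^\flat(0)=\lambda Z(0)$. We construct $(w_1,\phi)$ with data $(0,d_j)$ and size $O(k^2\lambda)$ such that
\begin{equation}\label{resid}
\|\cL(w_1-w_*,\phi)\|_{L^1_t\cH+\cN^0\times\cM^{s_*}}\la k^{-7/4}\|d_j\|_2\la k^{-1/20}\lambda.
\end{equation}
Then (i) gives $\cS(t,0)(0,d_j)=\cS(t,0)(w_*(0),0)+O(k^{-1/30})$, and (ii) follows from \eqref{close} and \eqref{growth}. We may use the modified coefficients. The bounds of Lemma \ref{struct} hold along the whole segment. In the next two paragraphs all bounds are in units of $\|d_j\|_2$.

Let $\phi$ be a Picard iterate of $\phi_t+\phi_{xxx}+\p_x(v_l\phi)=0$ with data $d_j$. Each iteration gains $t_j^\theta$, so a bounded number of them gives an error $k^{-10}$. Then $\phi$ lies in the windows $\pm1$, and $\|\phi-K(t)d_j\|_{Y^0}\la k^{-1/5}$ by \eqref{free}. Put
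$$w_1=-i\alpha\mathscr A\big((u_l+u_P+u_Q)\phi\big).$$
By (b), in $X^0$ its part at frequency $\sim k$ is $\la k^{-3/2}$ and its part at frequency $\sim k^2$ is $\la k^{-1}$. In the second component of $\cL$, the term $\p_x(v_h\phi)$ contributes $k^{-19/10}$ by (c). The term $\p_x(\bar u(w_1-w_*))$ contributes $k^{-7/4}$, since (b) gains $\Gamma^{-3/8}$ in $\cM^{s_*}$.

In the first component, $v(w_1-w_*)$ and $u_J\phi$ contribute $k^{-2}$. So do all cubic terms, except those lying entirely in the window at $\xi_Q$ or entirely in the window at $\xi_P$. For these, note that the Schr\"odinger kernel smoothly localized within $O(R^2)$ of $\xi$ is $\la\jb{x-2\xi t}^{-2}$. Thus \eqref{tube} bounds these two windows of $w_1$ in $L^\infty_{t,x}$. The window at $\xi_Q$ is $\la k^{-3/2}$, and its product with two factors $u_Q$ is $\la k^{-19/10}$ in $L^2$. The window at $\xi_P$ equals
$$w_2=-i\alpha\mathscr A\big(Q'\,(K(t)d_j)_{(-1)}\big)$$
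up to $\la k^{-9/5}$ in $L^\infty$, which is acceptable after multiplication by two factors $u_P$.

It remains to compare $w_2$ with $w_*$. Since $e_Q\bar e_W=e_P$, the argument of $\mathscr A$ is
$$e_P\,k^{-1/5}Aq(A(\sx-\tau))\,g(\tau),\qquad\tau=2kt-1,$$
up to a relative error $\la k^{-1}$ in $L^1_tL^2_x$. Indeed, $g$ is negligible for $|\tau|\ge1$, and during the time $1/k$ both envelopes are transported with that accuracy. Integrating in $t$ gives the envelope $-\frac{i\alpha}{2k}k^{-1/5}g=\lambda AZ(0,A\,\cdot)$. Hence $\|w_2-w_*\|_{L^1_tL^2_x}\la k^{-1}\lambda$, and \eqref{resid} follows.
\end{proof}

\subsection{Transfer by a normal form}
Fix $\chi_0\sim\jb x^{-2}$ with $\chi_0(0)=1$, compact Fourier support, and derivatives $O(\chi_0)$. At level $j$ put $\chi(x)=\chi_0(x/R^{10})$.

\begin{lemma}\label{transfer}
Let $\bu$ be a $j$-solution, $j\ge2$. There is a $(j-1)$-solution $\tilde\bu$ with spectrum in $|\xi|\lesssim R^2$ such that
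$$\|\Pi_R(\tilde u-u)\|_{X^0}\le k^{-1/2},\qquad\|\chi(\tilde\bu(0)-\bu_0^{j-1})\|_\cH\la k^{-19/5}.$$
The product of $\chi$ and its forcing is $(0,\chi F)$, up to $\la k^{-19/5}$ in $L^1_t\cH+\cN^0\times\cM^{s_*}$. Here $F$ is supported in $|t-t_j|\le k^{-3/2}$, has spectrum in $|\xi|\lesssim R^2$, and satisfies
$$\|F\|_{L^1_tL^2_x}\le A^C\|d_{j-1}\|_2,\qquad\Big\|\int\chi F\,dt-\sigma_j(\bu)d_{j-1}\Big\|_2\le A^{-1/2}\|d_{j-1}\|_2.$$
\end{lemma}
\begin{proof}[\textbf{Proof}]
Modify $\bu$ as in Lemma \ref{conc}, and ignore its forcing $O(k^{-70})$. Call $f$ \emph{negligible} if $\|\chi f\|_{L^1_{t,x}}\la k^{-19/5}$. A bound in $L^\infty_xL^1_t$ suffices for this. In window $0$ the property is preserved by $\p_x$ and gives the required bound in $L^1_tL^2_x$. By (d) and Lemma \ref{struct}, with $V=\p_x^{-1}v_h$,
\begin{equation}\label{ls}
u_h,\ u_J,\ v_h,\ V\quad\text{are}\quad\la k^{-1},\ k^{-2},\ k^{-7/5},\ k^{-12/5}\quad\text{in }L^\infty_xL^2_t.
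\end{equation}
With $\rho=(|u_h|^2)_{(0)}$, the pair $(u_l,v_l)$ has the forcing
$$\big(-4\rho u_l+e,\ \gamma\rho_x-\tfrac12\p_x(v_h^2)_{(0)}\big),\qquad e=(\alpha u_hv_h-2\bar u_lu_h^2-2|u_h|^2u_h)_{(0)}.$$

\emph{The term $e$.} We have $\|e\|_{\cN^0}\la k^{-19/5}$. Indeed, by (b) and \eqref{s2}, $u_Fv_h$ contributes $k^{-3/2-19/10-2/5}$, and $(u_h-u_F)v_h$ contributes $k^{-3-1}$. To reach window $0$, each cubic term must contain $u_F$. It then contains $u_F$ twice or has $\mu\gtrsim k^2$, and (a) applies.

\emph{The term $\rho$.} Up to a negligible term, $\rho=|u_P|^2+|u_Q|^2$. Each nonlinear term in the equation for $u_P$ contains $u_h$ or $v_h$. Thus the local mass identity and \eqref{ls} give $\|(\p_t+2\xi_P\p_x)|u_P|^2\|_{L^\infty_xL^1_t}\la k^{-2}$, and likewise for $u_Q$. So for
$$G=\frac{|u_P|^2}{2\xi_P}+\frac{|u_Q|^2}{2\xi_Q},\qquad\vartheta=4\int_0^t\rho\,dt',$$
both $G$ and $\rho_x+G_t$ are negligible, and $\|\vartheta\|_\infty\la k^{-2}$. At $t=0$ all packets of level $j$ are at distance $\sim k^2t_j$ from the origin. Their decay makes $\chi G(0)$ and $\chi V(0)^2$ of size $\la k^{-4}$ in $L^1\cap L^2$. Integrating $\rho_x+G_t$ in time, we see that $\vartheta_x$ is negligible.

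\emph{The new unknowns.} Put
$$\tilde u=(1-i\vartheta)u_l,\qquad\tilde v=v_l+\gamma G+\tfrac16(V^2)_{(0)}.$$
The term $\vartheta_t$ cancels $-4\rho u_l$, while $\vartheta^2$, $\vartheta\rho$, $\vartheta e$ and $\tilde v-v_l$ are negligible. Moreover
$$(\p_t+\p_{xxx})V^2=2V(V_t+V_{xxx})+3\p_x(v_h^2).$$
Thus, up to negligible terms, $\tilde\bu$ has the forcing
$$\big(e,\ \tfrac\gamma3(V|u|^2)_{(0)}-\tfrac16(Vv^2)_{(0)}\big).$$
The corrections to $(u_l,v_l)$ are $\la k^{-2}$ in $L^\infty_tL^2_x$, with time derivatives $\la1$, so they are $o(k^{-1/2})$ in $X^0\times Y^0$. Without the weight, all terms of the forcing other than $e$ are $\la k^{-1}$ in $L^2_{t,x}$. Hence $\tilde\bu$ is a $(j-1)$-solution, and the first two bounds of the lemma hold.

\emph{The remaining term.} By \eqref{ls}, $(Vv^2)_{(0)}=v_l\p_x(V^2)_{(0)}+(Vv_h^2)_{(0)}$ is negligible. So are the terms of $(V|u|^2)_{(0)}$ containing $u_J$, and those containing $u_l\bar u_P$, $u_l\bar u_Q$ or their conjugates, in which $V$ has frequency $\sim k^2$. We are left with $\frac{2\gamma}3\Re(V_{(1)}u_P\bar u_Q)$. Replacing $V_{(1)}$ by $\p_x^{-1}W_+$ costs $k^{-1-3/5}k^{-2-1/5}=k^{-19/5}$. Replacing $u_Q$ by $Q$ then costs $k^{-4}$. By \eqref{packets}, the times $|t-t_j|>k^{-3/2}$ are negligible, and at the other times $Q'$ is negligible.

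At these times the envelopes are transported with relative error $\la k^{-1/2}$. Let $U=Au_P^\flat(\Theta,A\,\cdot)$ and $\tau=k^2(t-t_j)$. As $e_We_P\bar e_Q=1$, what remains is
$$F=\tfrac{2\gamma}3k^{-13/10}E(x+3\tau)\,\Re\big[U\,\overline{\zeta_*(A\,\cdot)}\big](x+\tau),\qquad|\tau|\le k^{1/2}.$$
This has the stated norm. Up to rapidly decaying tails,
$$\int F\,dt=L\int d_{j-1}\Big(x-\frac{3y}{2A}\Big)\Re\big[u_P^\flat(\Theta,y)\overline{\zeta_*(y)}\big]dy.$$
Removing the shift gives $\sigma_j(\bu)d_{j-1}$, with relative error $O(k_{j-1}L^C/A)$. Multiplication by $\chi$ adds a relative error $O(k_{j-1}^CL^CR^{-10})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ill}}]
Let $\bu$ be a $(j+1)$-solution with $\sigma=\sigma_{j+1}(\bu)\in[-2,2]$, and let $\tilde\bu$ be the $j$-solution given by Lemma \ref{transfer}. We claim that
\begin{equation}\label{descent}
\sigma_j(\tilde\bu)=\sigma+O(\Theta^{-1}).
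\end{equation}
Here $k,A,\Theta,L$ refer to level $j$, while $k_+,A_+,R_+$ and $\chi$ refer to level $j+1$.

Let $\bu'$ be the modification of $\bu^j$ from the last sentence of Lemma \ref{conc}, at level $j+1$. Put $f=\tilde\bu-\bu'$. Work on the maximal interval $[0,t_*]\subset[0,t_j]$ on which Lemma \ref{amp} applies to this pair. All frequencies are $O(R_+^2)$, so $\|[\cL,\chi]f(t)\|_\cH\le R_+^{-1}\|\chi f(t)\|_\cH$. The errors $k_+^{-19/5+C\delta}$ of Lemma \ref{transfer} are at most $k_+^{-1/20}\|d_j\|_2$. Lemma \ref{amp}(i) and Gronwall's inequality give
$$\|\chi f(t)\|_\cH\le A_+^C\|d_j\|_2e^{2A^2t}.$$
Therefore the commutator and the errors contribute $O(k^{-10}\|d_j\|_2e^{2A^2t})$ to $\chi f$. By \eqref{short}, for $t\ge2t_{j+1}$ we may, at the same cost, replace the source $\chi F$ by its time integral and then move it to time $0$. Since $\|d_j\|_2e^{2\Theta}\le k^2$, we obtain
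$$\chi f(t)=\sigma\,\cS(t,0)(0,d_j)+O(k^{-8})\quad\text{in }\cH.$$
This also holds for $t\le2t_{j+1}$, where both sides are $O(k^{-8})$.

We have $\chi=1+o(1)$ on the support of the model pump. So Lemmas \ref{shadow} and \ref{amp}(ii) show that $r=\tilde u^\flat-\Phi$ satisfies $|\jb{r,\Phi}|\lesssim L^{-1}\|\Phi\|_2\lesssim L^{-1/2}$. By almost conservation of mass,
$$\|r\|_2^2=\|\tilde u^\flat\|_2^2-\|\Phi\|_2^2-2\Re\jb{r,\Phi}\lesssim L^{-1/2}.$$
This improves the hypothesis of Lemma \ref{amp}, so $t_*=t_j$. As $\lambda Z(\Theta)=L^{-1}\zeta_*$, pairing with $\zeta_*$ gives \eqref{descent}.

For $\iota\in\{0,1\}$ let $\bu^{n,\iota}$ be the solution with data $\bu_0^n+\iota(0,d_n)$. It is an $n$-solution, and its difference from $\bu^n$ is exactly $\iota\cS(t,0)(0,d_n)$. The preceding paragraph gives $\sigma_n(\bu^{n,\iota})=\iota+O(1/\log k_n)$. Now apply Lemma \ref{transfer} and \eqref{descent} repeatedly. Each passage from level $i>j$ changes $\sigma_j$ by at most $k_i^{-1/2}$, and $\sum_i1/\log k_i$ is small. Hence
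\begin{equation}\label{final}
|\sigma_j(\bu^{n,\iota})-\iota|\le1/4\qquad\text{for all }1\le j\le n.
\end{equation}
Both sequences of data converge in $H^{-\epsilon}\times L^2$ to the same limit. This limit tends to $\bu_0^0$ as $k_1\to\infty$, which gives density.

By Proposition \ref{apriori}, (c) and \eqref{uu}, the solutions are bounded in $X^{-a}\times Y^{\max\{s_*,s_2\}}$. By local smoothing and interpolation they are bounded in $L^4_tH^{1/5}_{\rm loc}\times L^2_tH^{1/4}_{\rm loc}$, and they are equicontinuous in time in $H^{-a}\times H^{s_*}$. Subsequences therefore converge in $L^3_{\rm loc}\times L^2_{\rm loc}$, and weakly at every time, to solutions in $C([0,T_0];H^{s_1}\times H^{s_2})$. By \eqref{final} the two limits differ at every time $t_j$.
\end{proof}

\section{The defocusing case}\label{defoc}
Now $\beta=2$. We compare $u$ with the solution of
\begin{equation}\label{nls}
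iU_t+U_{xx}=2|U|^2U,\qquad U(0)=u_0,
\end{equation}
and write $L_Uw=iw_t+w_{xx}-4|U|^2w-2U^2\bar w$.

\subsection{The linearized flow in $L^2$}
Let $\Sigma=\{|\Im z|\le1\}$ and $F(z)=e^{-z^6}$. For a $2\times2$ matrix, $\sharp$ denotes the adjugate, which preserves the norm.

\begin{lemma}\label{contour}
Let $\sA,\sB$ be holomorphic $2\times2$ matrix functions on $\mathbb C\setminus\R$ whose norms are invariant under $z\mapsto\bar z$. Suppose that $\sT=\sA+\sB$ is entire and that, in $\Sigma$,
$$|\sA||\sB|\le9|\Im z|^{-2},\qquad|\sT|\le e^{n(1+|\Re z|)},\quad n\ge2.$$
Then $|\int_{\p\Sigma}F\,\sB H\sB^\sharp dz|\lesssim n^4|H|$ for every matrix $H$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
We use this consequence of Beurling's projection theorem \cite[Ch.~III]{GM}. If $0\le f\le1$ is continuous and subharmonic in the unit disc, and vanishes somewhere on every circle $|z|=r$ with $\eta\le r<1$, then $f\lesssim\sqrt\eta$ on $|z|\le\eta$.

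For $\xi\in\R$ put $\eta=(2n\jb\xi)^{-2}$, and apply this to a multiple of $\log^+(\eta|\sT|/100)$. We get a disc with center $\xi$ and radius $r\in[\eta,1)$ of one of two types: either $|\sT|>100/\eta$ on its boundary, or $|\sT|\lesssim1/\eta$ throughout it. Select a locally finite family of these discs such that the intervals $|x-\xi_i|<r_i/2$ cover $\R$ and $\sum r_i\lesssim1$ over the centers in any unit interval. Deform $\p\Sigma$ to the boundary of their union. Its upper half is a graph made of circular arcs, at most one from each disc.

On the $i$th arc $\Im z\ge\eta_i/11$, so $|\sA||\sB|\le(33/\eta_i)^2$. Hence $|\sA|\ne|\sB|$ everywhere on an arc of the first type. Call such an arc bad if $|\sA|<|\sB|$. On all other arcs and their reflections, $|\sB|\lesssim1/\eta_i$. On bad arcs and their reflections,
$$\sB H\sB^\sharp=\sT H\sT^\sharp+O(\eta_i^{-2}|H|).$$
By Cauchy's theorem, the integral of $F\sT H\sT^\sharp$ over a maximal run of bad arcs and its reflection reduces to vertical segments at the finite ends of the run. Each such end lies on a disc of the second type, which contains the segment. The total is $\lesssim|H|\sum_ir_i\eta_i^{-2}e^{-\xi_i^6/2}\lesssim n^4|H|$.
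\end{proof}

\begin{prop}\label{lin}
If $q$ is a Schwartz solution of \eqref{nls} with $\|q\|_2\le1/2$, then the propagator of $L_qw=0$ has norm $\lesssim\jb t^6$ on $L^2$.
\end{prop}
\begin{proof}[\textbf{Proof}]
Let $t\ge0$. Let $\cE(t)$ be the propagator of the complexified system
\begin{equation}\label{cx}
(i\p_t+\p_{xx})w_1=4|q|^2w_1+2q^2w_2,\quad(-i\p_t+\p_{xx})w_2=4|q|^2w_2+2\bar q^2w_1.
\end{equation}

\emph{Step 1: the Lax pair.} The system $\psi_x=\mathcal U\psi$, $\psi_t=\mathcal V\psi$ is compatible, where
$$\mathcal U=\begin{pmatrix}-iz&q\\\bar q&iz\end{pmatrix},\qquad\mathcal V=2z\,\mathcal U+i\begin{pmatrix}-|q|^2&q_x\\-\bar q_x&|q|^2\end{pmatrix}.$$
Its transfer matrix $\sT(z)$ from $(0,y)$ to $(t,x)$ is entire of order at most $2$, with determinant $1$. For $\Im z>0$ and $\vartheta=zx+2z^2t$, it has the Jost solutions $\phi=e^{-i\vartheta}m$ and $\psi=e^{i\vartheta}n$, with $m\to(1,0)$ as $x\to-\infty$ and $n\to(0,1)$ as $x\to+\infty$. Let $\sP(t,x)$ project onto $\psi$ along $\phi$, and put $\sA=\sT\sP(0,y)$, $\sB=\sT-\sA$. The symmetry $(\psi_1,\psi_2,z)\mapsto(\bar\psi_2,\bar\psi_1,\bar z)$ extends these to $\Im z<0$. As they have rank one,
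$$|\sA||\sB|=|\sP(t,x)||\sP(0,y)|.$$

On $\Im z=1$, the equations $m_1'=qm_2$, $m_2'=2izm_2+\bar qm_1$ give $|m_1-1|\le1/7$ and $\|m_2\|_\infty,\|m_2\|_2\le2/7$, and symmetrically for $n$. Thus, on $\p\Sigma$, the off-diagonal entries of $\sP$ are bounded in $L^2_x$, and
\begin{equation}\label{AB}
|\sA|\lesssim e^{-(x-y+4t\Re z)},\qquad|\sB|\lesssim e^{x-y+4t\Re z}.
\end{equation}
Every solution satisfies $(|\psi_1|^2-|\psi_2|^2)_x=2\Im z\,|\psi|^2$. This is where the defocusing sign enters. It shows that $f=\phi_2\psi_1/(\phi_1\psi_2)$ has $|f|<1$ for $\Im z>0$, so $\sP$ is well defined. As $|f|\le1/9$ on $\Im z=1$, Harnack's inequality gives $\Re(1-f)\ge\frac89\Im z$ for $0<\Im z\le1$. Hence $|\sP|\le2/|1-f|\le3/|\Im z|$ in $\Sigma$.

\emph{Step 2: the recursion operator.} Put $\sigma_3=\operatorname{diag}(1,-1)$ and
$$\Lambda_tw=\frac i2\sigma_3\Big(w_x+2c\binom q{\bar q}\Big),\qquad c=-\int_{-\infty}^x(\bar qw_1+qw_2).$$
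If $w$ is a Schwartz solution of \eqref{cx}, then $ic_t+c_{xx}=-2\bar q_xw_1-2q\p_xw_2$. Substitution shows that $\Lambda_tw$ also solves \eqref{cx}. Thus $\Lambda_t\cE(t)=\cE(t)\Lambda_0$.

The operator $\Lambda_t$ differs from a self-adjoint one by an operator of norm at most $2\|q\|_2^2\le1/2$. So $\|e^{is\Lambda_t}\|\le e^{|s|/2}$. We define $F(\Lambda_t-\lambda)$, $\lambda\in\R$, by the Cauchy integral over $\p\Sigma$, or equivalently by Fourier synthesis from this group. The transforms of $F$ and $F^2$ are $O(e^{-|s|})$. Plancherel's theorem in $\lambda$ therefore gives $\int\|F^i(\Lambda_t-\lambda)h\|_2^2\,d\lambda\sim\|h\|_2^2$ for $i=1,2$. Applying this to $\cE(t)h$ with $i=2$ and to $h$ with $i=1$, we find
$$\|\cE(t)\|\lesssim\sup_\lambda\|\cE(t)F(\Lambda_0-\lambda)\|.$$

\emph{Step 3: the kernel.} For $h\in C_c^\infty$ let $H=\left(\begin{smallmatrix}0&h_1\\h_2&0\end{smallmatrix}\right)$, and for a matrix $X$ let $\mathsf pX=(X_{12},-X_{21})$. Since $\sP^\sharp=I-\sP$,
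\begin{equation}\label{ident}
\sB H\sB^\sharp=\sT H\sT^\sharp-\sA H\sA^\sharp-\operatorname{tr}(H\sP(0,y))\,(2\sP(t,x)-I).
\end{equation}
For $t=0$ and $z\in\p\Sigma$, the traceless matrix
$$X(x)=2i\int_\R\sB H(y)\sB^\sharp dy-2i\int_{-\infty}^x\sT H(y)\sT^\sharp dy$$
solves $X_x=[\mathcal U,X]-2iH$. By \eqref{AB} and \eqref{ident}, it vanishes at $-\infty$ and $\mathsf pX\in L^2$. Entry by entry, its equation says that $(\Lambda_0-z)\mathsf pX=h$. The second integral is entire in $z$ and drops out of the Cauchy formula. Hence, at $t=0$,
\begin{equation}\label{kernel}
\cE(t)F(\Lambda_0-\lambda)h=-\frac1\pi\int_\R\int_{\p\Sigma}F(z-\lambda)\,\mathsf p(\sB H(y)\sB^\sharp)\,dz\,dy.
\end{equation}
The matrix $X=\sB H\sB^\sharp$ satisfies $X_x=[\mathcal U,X]$ and $X_t=[\mathcal V,X]$, and these imply that $\mathsf pX$ solves \eqref{cx}. Step 4 bounds the right side of \eqref{kernel} in $L^2$. By uniqueness, \eqref{kernel} holds for all $t$.

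\emph{Step 4: kernel bounds.} Put $d=x-y+4t\lambda$ and $D=C\jb t^{6/5}$, so that $\int e^{8t|\xi|-\xi^6/2}d\xi\le e^D$. For $d\le-D$, \eqref{AB} bounds the kernel by $Ce^{-|d|}$. For $d\ge D$ use \eqref{ident}. The entire term integrates to zero, the term with $\sA$ is $O(e^{-|d|})$, and the last term is bounded in $L^2_{x,y}$.

Let $|d|\le D$. The Phragm\'en-Lindel\"of principle for $\sT(\lambda+z)(\cosh z)^{-4t}$ and \eqref{AB} give $|\sT(\lambda+z)|\le e^{CD(1+|\Re z|)}$ in $\Sigma$. By Step 1 and Lemma \ref{contour} the kernel is $O(D^4)$. Schur's test now gives the bound $D^5\sim\jb t^6$.
\end{proof}

Let $V$ solve \eqref{nls} with $\|V(0)\|_2\lesssim M$, $M\ge1$. By scaling and density, the propagator of $L_V$ is $O(M^{24})$ on $[0,1]$. Lemma \ref{poly} gives $\|V^2w\|_{L^2_{t,x}}\lesssim M^4\|w\|_{L^\infty L^2}$. Subtract the solution of the free equation with the same data and source, and apply Duhamel's formula. This bounds $w$ in $L^\infty L^2$ with a factor $M^{28}$, and the equation then gives
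\begin{equation}\label{LV}
\|w\|_{X^0}\lesssim M^{32}\big(\|w(0)\|_2+\|L_Vw\|_{X^{0,b-1}}\big).
\end{equation}

\subsection{Linearization at rough solutions}
Take $\epsilon=-s_1$, and take $\delta$ so small that \eqref{uu} holds with $s=s_2$.

\begin{lemma}\label{rough}
Let $B\ge1$ and let $T$ be small in terms of $B$. The map $u_0\mapsto U$ extends continuously from the ball $\|u_0\|_{H^{-\epsilon}}<B$ to a bounded subset of $X^{-a}\cap C([0,T];H^{-\epsilon})$. For $0\le\sigma\le1/16$, the problem $L_Uw=f$, $w(0)=0$ has a unique solution in $X^0$, and
\begin{equation}\label{loss}
\|w\|_{X^\sigma}\lesssim_BT^\theta\|f\|_{\cN^{\sigma+32\epsilon}}.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
Apply Proposition \ref{apriori} with $\alpha=\gamma=0$. By density it covers $u_0\in L^2$. For large $N$ let $M=M_N$ and $Q=\Pi_{N'}U$, and let $V$ solve \eqref{nls} with data $Q(0)$. By Lemma \ref{gap}, $Q$ solves \eqref{nls} with error $O(N^{-3/8}M^{12})$. We have $\|V\|_{X^0}\lesssim M^4$ and $M^{80}N^{-3/8}\ll1$. A contraction based on \eqref{LV}, and uniqueness in $X^0$, give
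$$\|Q-V\|_{X^0}\lesssim N^{-3/8}M^{44}.$$
By \eqref{uuu}, \eqref{LV} then holds for $L_Q$ as well.

For two data, use a common $N'$ and integrate \eqref{LV} along the segment between their truncations. This gives
$$\|\Pi_N(U-U')\|_{X^0}\lesssim M^{33}\|u_0-u_0'\|_{H^{-\epsilon}}+N^{-3/8}M^{44}.$$
As $\|(1-\Pi_N)U\|_{X^{-a}}\lesssim_BN^{-\epsilon/2}$, the flow is uniformly continuous into $X^{-a}$. By \eqref{mass},
$$\|(\Pi_{6N}-\Pi_{3N})U(t)\|_2^2\le\|(\Pi_{9N}-\Pi_{2N})u_0\|_2^2+2.$$
So the $H^{-\epsilon}$ tails are uniformly small for data in a compact set. This proves the first assertion. The limits solve \eqref{nls} and obey the same bounds, so the conclusion on $L_Q$ holds for them too.

Let $w\in X^0$ solve $L_Uw=f$. The multiplier of $L_QP_Nw-P_NL_Uw$ is $O(\min\{1,\mu/N\})$, because the cutoff $\Pi_{N'}$ has no effect when $\mu\le N/2$. All frequencies in it are $O(N+\mu)$. By Lemma \ref{tools}(a) and \eqref{LV} for $L_Q$,
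$$\|P_Nw\|_{X^0}\lesssim_BT^\theta N^{32\epsilon}\big(\|P_Nf\|_{\cN^0}+N^{-1/2+2a}\|w\|_{X^0}\big).$$
For bounded $N$ this follows from \eqref{uuu}. Square-summing with the weight $N^\sigma$ and absorbing the last term gives \eqref{loss} and uniqueness. Existence is standard when $u_0\in L^2$, and follows in general by taking weak limits.
\end{proof}

\subsection{Construction of the solution}
We use the space of Guo \cite{Guo}. With $Q_L$ the dyadic projections in $\tau-\xi^3$, its norm is
$$\|v\|_{\bar F^s}^2=\|P_1v\|_{L^2_xL^\infty_t}^2+\sum_{N\ge2}N^{2s}\Big(\sum_LL^{1/2}\|Q_LP_Nv\|_{L^2}\Big)^2.$$
We have $Y^s\subset\bar F^s\subset L^\infty_tH^s$. For $-3/4\le s\le0$, the map $(f,g)\mapsto\int_0^tK(t-t')\p_x(fg)dt'$, with smooth cutoffs to unit time, is bounded from $\bar F^s\times\bar F^s$ to $\bar F^s$ \cite[Section 4]{Guo}.

Consider $v_t+v_{xxx}+vv_x=g$ with $(v_0,g)$ in a ball of $H^{s_2}\times\cM^{s_2}$. The scaling $v\mapsto\lambda^2v(\lambda^3t,\lambda x)$ reduces both norms by a factor $O(\lambda^{3/4})$. A contraction in $\bar F^{s_2}$ thus gives a solution $v=\mathcal V(v_0,g)$ on a time interval depending only on the ball. The map $\mathcal V$ is smooth and Lipschitz, and commutes with translations in $x$. It takes values in $C_tH^{s_2}$, and in the sum of $Y^{-3/4,1/2}$ and the space of functions in $L^2_xL^\infty_t$ with spectrum in a fixed interval. Estimate \eqref{uv} holds for the second summand too, by Lemma \ref{tools}(d).

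\begin{proof}[\textbf{Proof of Theorem \ref{well}}]
Write $u=U+w$ and $v=\mathcal V(v_0,\gamma1_{[0,T]}\p_x|u|^2)$. The system becomes
\begin{equation}\label{fixed}
w=L_U^{-1}\big[2\bar Uw^2+4U|w|^2+2|w|^2w+\alpha(U+w)v\big].
\end{equation}
Let $\sigma=1/16$. Then $\sigma+32\epsilon\le\min\{2\sigma-a,\,9/80\}$. By \eqref{uuu}--\eqref{uu}, the bracket is a bounded Lipschitz map from the unit ball of $X^\sigma$ to $\cN^{\sigma+32\epsilon}$. By \eqref{loss}, the right side of \eqref{fixed} is a contraction for small $T$, uniformly on the ball of data.

For two data, subtract the equations and use \eqref{loss} with exponent $0$. The worst term is $(L_U-L_{U'})w'$. It is controlled in $\cN^{\sigma-2a}$, and $\sigma-2a\ge32\epsilon$ because $\epsilon\le1/640$. Hence
$$\|w-w'\|_{X^0}+\|v-v'\|_{C_tH^{s_2}}\lesssim\|U-U'\|_{X^{-a}}+\|v_0-v_0'\|_{H^{s_2}}.$$
With Lemma \ref{rough}, this proves continuous dependence. By local smoothing the dependence is also continuous into $L^3_{\rm loc}\times L^2_{\rm loc}$.

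It remains to identify the solutions with smooth data. The map $u_0\mapsto U$ is smooth from $L^2$ to $X^0$, and by \eqref{uuu} the operator $L_U^{-1}:\cN^\sigma\to X^\sigma$ depends smoothly on $U\in X^0$. So the fixed point depends smoothly on those data in the ball that lie in $L^2\times H^{s_2}$, in the topology of that space. The construction commutes with translations in $x$. Differentiating along translates shows that $H^\infty$ data give solutions in $C([0,T];H^\infty)$. These are the classical solutions. The remaining assertions follow by density.
\end{proof}

\end{document}
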